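# A Comparison Inequality and the Convergence of Fractional Rayleigh-Ritz Methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the basic convergence theorem of Greenlee and Hermi for Rayleigh-Ritz methods in the scale of spaces generated by a positive definite selfadjoint operator. One comparison between the inverse of the operator and its Galerkin approximation yields both the eigenvalue and the eigenvector estimates. Multiplicity plays no part in the argument, compactness is not assumed, and the constants improve. The theorems of the same authors on convergence in stronger norms follow under weaker hypotheses.

## 1. Introduction

A Rayleigh-Ritz eigenvector that is to be substituted into a nonlinear expression must be accurate in a norm which controls that expression. With bifurcation coefficients in view, Greenlee and Hermi [5] developed Rayleigh-Ritz methods in the domains of the real powers of a selfadjoint operator. Their results rest on one convergence theorem [5, Theorem 3.1], which bounds the eigenvalue and eigenvector errors by projection errors. Our purpose is to simplify its proof.

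The proof in [5] follows Strang and Fix [16]. Its eigenvalue half can be replaced by a bound of Knyazev [7] (cf. [9]), so the real work lies with the eigenvectors. There the customary argument has three stages. One first separates the eigenvalue from all Ritz values that do not converge to it. One then expands an exact eigenvector in the Ritz basis, to show that it is near the span of a cluster of Ritz vectors. Finally one reverses this conclusion, to show that each Ritz vector is near the exact eigenspace. The expansion is presented economically in [2], [11], [19]. The reversal is a matrix argument in [5], and can also be done by counting dimensions (cf. [6, Theorem I.6.34], [15, Section 2]).

The proof below has none of these stages. We start from a single Ritz vector and split it into its spectral components below, at, and above the eigenvalue. The inequality that bounds the Ritz value also shows that the Ritz equation is negative definite on the lower component and positive definite on the upper one. Testing the equation with the difference of these components gives the eigenvector estimate. Such a change of sign is a familiar device in indefinite problems, notably in T-coercivity [3] and for quasidefinite matrices [17], and reflections are used in the perturbation theory of Davis and Kahan [4]. We have not seen it applied in the present way.

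Section 2 describes the method and derives the comparison inequality. Section 3 states and proves the convergence theorem, using otherwise only the spectral theorem and the max-min principle. The rest of the paper consists of consequences. Section 4 treats spectral trial vectors and stronger norms, Section 5 contains an example and some remarks, and the Appendix gives a localized eigenvalue estimate.

## 2. The Rayleigh-Ritz Method and a Comparison Inequality

Let $A$ be a selfadjoint operator with a positive lower bound in a complex Hilbert space $\mathcal H$. Suppose that its spectrum begins with eigenvalues $\lambda_1\le\dots\le\lambda_\ell$, repeated according to multiplicity and lying below the essential spectrum. Let $u_1,\dots,u_\ell$ be corresponding orthonormal eigenvectors, and let $Q_j$ be the orthogonal projection onto $\mathcal E_j=\operatorname{span}\{u_1,\dots,u_j\}$. We write
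$$a(u,v)=\langle A^{1/2}u,A^{1/2}v\rangle,\qquad a(v)=a(v,v)=\|v\|_{1/2}^2,\qquad T=A^{-1}.$$
Thus $a(v,Tf)=\langle v,f\rangle$ for $v\in\mathcal D(a)$ and $f\in\mathcal H$.

Let $\mathcal V_n\subset\mathcal D(a)$ be the span of $n\ge\ell$ independent trial vectors $w_1,\dots,w_n$. The Ritz values $\Lambda_1\le\dots\le\Lambda_n$ and the Ritz vectors are the eigenpairs of
$$x\in\mathcal V_n,\qquad a(x,v)=\Lambda\langle x,v\rangle\quad\text{for all }v\in\mathcal V_n.\tag{2.1}$$
Denote by $P$ the $a$-orthogonal projection onto $\mathcal V_n$, and let $S=PT$ be the usual Galerkin solution operator (cf. [1]). Since $Sf$ is the unique element of $\mathcal V_n$ with $a(Sf,v)=\langle f,v\rangle$ for all $v\in\mathcal V_n$, problem (2.1) is the equation $x=\Lambda Sx$. So $S$ has finite rank, and its nonzero eigenvalues are the numbers $1/\Lambda_i$.

**Lemma 2.1.** *The operator $S$ is selfadjoint and nonnegative in $\mathcal H$. If $j\le \ell$ and $\varepsilon=\|(I-P)Q_j\|_{1/2}$, the operator norm being that of $\mathcal D(a)$, then*
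$$\langle Sf,f\rangle\le\langle Tf,f\rangle\quad(f\in\mathcal H),\qquad \langle Sf,f\rangle\ge(1-\varepsilon^2)\langle Tf,f\rangle\quad(f\in\mathcal E_j).\tag{2.2}$$

*Proof.* The identity $\langle Sf,g\rangle=a(PTf,Tg)=a(PTf,PTg)$ gives the first assertion. As $\langle Tf,f\rangle=a(Tf)$, the Pythagorean theorem gives
$$\langle Tf,f\rangle-\langle Sf,f\rangle=a\big((I-P)Tf\big).\tag{2.3}$$
The right side is nonnegative. If $f\in\mathcal E_j$ then $Tf\in\mathcal E_j$, so it is at most $\varepsilon^2a(Tf)$. ∎

Note that $\varepsilon\le1$, since $I-P$ and $Q_j$ are both orthogonal projections in $\mathcal D(a)$.

We recall the max-min principle (cf. [18]). If a bounded selfadjoint operator $K$ has at least $j$ eigenvalues above its essential spectrum, the $j$th largest is the maximum, over $j$-dimensional subspaces, of the minimum of $\langle Kf,f\rangle$ over the unit vectors of the subspace.

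## 3. Fractional Rayleigh-Ritz and the Convergence Theorem

For real $\tau$ let $\mathcal H_\tau$ be $\mathcal D(A^\tau)$ with the inner product $\langle u,v\rangle_\tau=\langle A^\tau u,A^\tau v\rangle$, completed when $\tau<0$. The Rayleigh-Ritz method in $\mathcal H_\tau$ takes trial vectors $w_i\in\mathcal H_\tau$ and solves
$$x\in\mathcal V_n,\qquad\langle x,v\rangle_\tau=\Lambda\langle x,v\rangle_{\tau-1/2}\quad\text{for all }v\in\mathcal V_n.$$
Its eigenvalues, in increasing order, are denoted by $\Lambda_j^{(n,\tau)}$, and its eigenvectors, orthonormal in $\mathcal H_{\tau-1/2}$, by $u_j^{(n,\tau)}$. Let $P_{n,\tau}$ be the $\mathcal H_\tau$-orthogonal projection onto $\mathcal V_n$. Applied to an operator, $\|\cdot\|_\tau$ means the operator norm in $\mathcal H_\tau$.

**Theorem 3.1** (Greenlee and Hermi [5]). *Let $\{w_i\}_{i=1}^\infty$ be complete in $\mathcal H_\tau$, and let $0<\kappa<1$. For $1\le j\le\ell$, let $Q$ be the spectral projection onto the $\lambda_j$ eigenspace and let $\delta=\operatorname{dist}(\lambda_j,\sigma(A)\setminus\{\lambda_j\})$. Then for all large $n$,*
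$$0\le\Lambda_j^{(n,\tau)}-\lambda_j\le\Lambda_\ell^{(n,\tau)}\Big(\|(I-P_{n,\tau})Q_\ell\|_{\tau-1/2}^2+2\lambda_\ell\Big(\sum_{i=1}^\ell\lambda_i^{-1}\Big)\|(I-P_{n,\tau})Q_\ell\|_\tau^2\Big),\tag{3.1}$$
*and the $\lambda_j$ eigenspace contains a vector $u_{j,n}$, normalized in $\mathcal H_{\tau-1/2}$, with*
$$\|u_{j,n}-u_j^{(n,\tau)}\|_{\tau-1/2}\le2\Big(1+\frac{\lambda_\ell}{\kappa\delta}\Big)\|(I-P_{n,\tau})Q\|_{\tau-1/2},\tag{3.2}$$
$$\|u_{j,n}-u_j^{(n,\tau)}\|_\tau^2\le4\lambda_j\Big(1+\frac{\lambda_j}{\kappa\delta}\Big)^2\|(I-P_{n,\tau})Q\|_{\tau-1/2}^2+\Lambda_j^{(n,\tau)}-\lambda_j.\tag{3.3}$$

*Proof.* The map $A^{\tau-1/2}$ is an isometry of $\mathcal H_{\tau-1/2}$ onto $\mathcal H$ and of $\mathcal H_\tau$ onto $\mathcal D(a)$, and it commutes with $Q$ and $Q_\ell$. It carries the problem to (2.1) with trial vectors $A^{\tau-1/2}w_i$, preserving every quantity in the theorem. So we may take $\tau=1/2$. Fix $j$ and write
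$$\lambda=\lambda_j,\quad\Lambda=\Lambda_j,\quad x=u_j^{(n,1/2)},\quad\varepsilon=\|(I-P)Q_j\|_{1/2},\quad\eta=\|(I-P)Q\|_0.$$

*The eigenvalue.* Apply the max-min principle to $S$ and $T$. The first inequality in (2.2) gives $1/\Lambda\le1/\lambda$. The second, with $\mathcal E_j$ as the subspace, gives $1/\Lambda\ge(1-\varepsilon^2)/\lambda$. Hence
$$1-\varepsilon^2\le\lambda/\Lambda\le1,\tag{3.4}$$
that is, $0\le\Lambda-\lambda\le\Lambda\varepsilon^2$. This implies (3.1), because $\Lambda\le\Lambda_\ell$, $\varepsilon\le\|(I-P)Q_\ell\|_{1/2}$, and $\lambda_\ell\sum_{i\le\ell}\lambda_i^{-1}\ge1$.

*The eigenvector.* Put
$$q=\frac{\lambda}{\lambda+\delta},\qquad\gamma=1-q-\varepsilon^2.$$
Since the trial vectors are complete and $\mathcal E_j$ is finite dimensional, $\varepsilon\to0$ as $n\to\infty$. So for large $n$ we have $\gamma\ge(1-q)/2>0$, which gives
$$1/\gamma\le2(1+\lambda/\delta).\tag{3.5}$$

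Write $x=y+u+z$, where $u=Qx$, and $y$ and $z$ are the spectral components of $x$ below and above $\lambda$. The three are mutually orthogonal, and $y\in\mathcal E_j$. The spectrum of $A$ above $\lambda$ is at least $\lambda+\delta=\lambda/q$, and that below $\lambda$ is at most $\lambda-\delta\le q\lambda$. Therefore
$$\lambda\langle Tz,z\rangle\le q\|z\|^2,\qquad\lambda\langle Ty,y\rangle\ge q^{-1}\|y\|^2.$$
The selfadjoint operator $B=(\lambda/\Lambda)I-\lambda S$ annihilates $x$. By (2.2) and (3.4),
$$\langle Bz,z\rangle\ge(1-\varepsilon^2-q)\|z\|^2=\gamma\|z\|^2,\qquad\langle By,y\rangle\le\Big(1-\frac{1-\varepsilon^2}{q}\Big)\|y\|^2\le-\gamma\|y\|^2.\tag{3.6}$$

Now test the equation $B(z+y)=-Bu=Pu-(\lambda/\Lambda)u$ with $z-y$. The mixed terms cancel in the real part because $B$ is selfadjoint. Also $z-y$ is orthogonal to $u$ and has norm $\|x-u\|$. Thus
$$\begin{aligned}\gamma\|x-u\|^2&\le\langle Bz,z\rangle-\langle By,y\rangle=\operatorname{Re}\langle B(z+y),z-y\rangle\\&=\operatorname{Re}\langle Pu-u,z-y\rangle\le\eta\,\|u\|\,\|x-u\|.\end{aligned}$$
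Hence $\|x-u\|\le(\eta/\gamma)\|u\|$, and in particular $u\ne0$. Take $u_{j,n}=u/\|u\|$, and define $\theta\in[0,\pi/2)$ by $\cos\theta=\|u\|$. Then
$$\|x-u_{j,n}\|=2\sin(\theta/2)\le\tan\theta=\frac{\|x-u\|}{\|u\|}\le\frac{\eta}{\gamma}.\tag{3.7}$$
With (3.5) this proves (3.2). Finally, (3.3) follows from (3.5), (3.7), and the identity
$$a(x-u_{j,n})=\Lambda-2\lambda\operatorname{Re}\langle x,u_{j,n}\rangle+\lambda=\lambda\|x-u_{j,n}\|^2+\Lambda-\lambda.\qquad∎$$

Estimate (3.4) is Knyazev's bound [7], and the last identity is from [16]. The new part of the proof is the passage from (2.2) and (3.4) to (3.7). It involves only the Ritz pair $(\Lambda,x)$, and it is the same for simple and multiple eigenvalues. For other a priori bounds on Ritz vectors, see [8], [13], and, for an extreme eigenvalue, [14].

## 4. Spectral Implementation

Let $\mathcal G_0$ be the space $\mathcal H$ with an inner product whose norm $|\cdot|_0$ is equivalent to the original one. Let $M$ be a positive definite selfadjoint operator in $\mathcal G_0$ with compact inverse, eigenvalues $\mu_1\le\mu_2\le\cdots$, and orthonormal eigenvectors $q_1,q_2,\dots$. We take the $q_k$ as trial vectors, and write $R_n$ for the $\mathcal G_0$-orthogonal projection onto the span of the first $n$ of them.

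We need one standard fact from quadratic interpolation [10, Chapter 1]. If $\tau>0$ and $\mathcal D(M^\tau)=\mathcal D(A^\tau)$ with equivalent norms, then $\mathcal D(M^s)=\mathcal D(A^s)$ with equivalent norms for $0\le s\le\tau$. In particular, the $q_k$ are then complete in $\mathcal H_s$.

**Theorem 4.1.** *Let $0\le s\le\tau\le\sigma$, and suppose that $\mathcal D(M^\tau)=\mathcal D(A^\tau)$ with equivalent norms. Suppose also that every eigenvector of $A$ with eigenvalue at most $\lambda_\ell$ lies in $\mathcal D(M^\sigma)$. Then the vectors $u_{j,n}$ of Theorem 3.1, for the method in $\mathcal H_s$, satisfy*
$$\|u_{j,n}-u_j^{(n,s)}\|_\tau=o\big(\mu_{n+1}^{\tau-\sigma}\big)\quad\text{as }n\to\infty,\qquad1\le j\le\ell.$$

*Proof.* Enlarging $\ell$ if necessary, we may assume that $\mathcal E_\ell$ contains the whole $\lambda_\ell$ eigenspace. For $0\le r\le\sigma$,
$$|M^r(I-R_n)v|_0\le\mu_{n+1}^{r-\sigma}\,|(I-R_n)M^\sigma v|_0=o\big(\mu_{n+1}^{r-\sigma}\big),\tag{4.1}$$
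uniformly for $v$ in bounded subsets of the finite dimensional space $\mathcal E_\ell$. Since $P_{n,s}$ gives the best approximation in $\mathcal H_s$, the case $r=s$ yields $\|(I-P_{n,s})Q_\ell\|_s=o(\mu_{n+1}^{s-\sigma})$. The other two projection errors in Theorem 3.1 are at most $(\lambda_\ell/\lambda_1)^{1/2}$ times this one. So $e=u_{j,n}-u_j^{(n,s)}$ satisfies $\|e\|_s=o(\mu_{n+1}^{s-\sigma})$.

Now $(I-R_n)e=(I-R_n)u_{j,n}$, and (4.1) with $r=\tau$ gives
$$|M^\tau e|_0\le|M^\tau R_ne|_0+|M^\tau(I-R_n)u_{j,n}|_0\le\mu_n^{\tau-s}|M^se|_0+o\big(\mu_{n+1}^{\tau-\sigma}\big)=o\big(\mu_{n+1}^{\tau-\sigma}\big).\qquad∎$$

The last step is the usual inverse inequality argument of spectral methods (cf. [12]). The cases $s=1/2$ and $s=0$ give Theorems 4.3 and 4.4 of [5]. Their conditions on ratios of Fourier tails and their additional domain inclusions are not needed, and the restriction $\sigma\ge2\tau-1/2$ in the former becomes $\sigma\ge\tau$.

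In making this comparison we read those theorems with the conventions of [5, Theorem 3.1]. There $Q_\ell$ is a spectral projection, so that $\mathcal E_\ell$ is a sum of full eigenspaces, and the exact eigenvector may depend on $n$. For a simple eigenvalue, $u_{j,n}$ is a fixed eigenvector times a scalar of modulus one.

## 5. An Example and Remarks

The rotating string of [5] leads to $Av=-v''/\rho$ and $Mv=-v''$ on an interval, with Dirichlet conditions and a smooth positive density $\rho$. It is shown in [5, Section 5] that $\mathcal D(A^\nu)=\mathcal D(M^\nu)$ for $0\le\nu<9/4$. As $\mu_n$ is proportional to $n^2$, Theorem 4.1 gives
$$\|u_{j,n}-u_j^{(n,1/2)}\|_\tau=o\big(n^{2\tau-2\sigma}\big),\qquad 1/2\le\tau\le\sigma<9/4.$$
Any $\tau>3/4$ yields the uniform convergence of first derivatives that the bifurcation coefficients require.

The proof in Section 3 gives somewhat more than Theorem 3.1 asserts. Estimate (3.4) holds for every $n\ge\ell$, and (3.7) holds as soon as $\varepsilon^2<\delta/(\lambda_j+\delta)$. The parameter $\kappa$ is never used. The constant $1/\gamma$ tends to $1+\lambda_j/\delta$, which is less than half the constant in (3.2).

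Greenlee and Hermi ask whether, without compactness of $T$, the projection $Q_\ell$ in the eigenvalue estimate can be replaced by $Q$. Localized estimates of this kind are found in [8], [9], [19], and we claim no priority for them. The Appendix shows that one follows from (3.6) in a few lines, with no compactness assumption.

## Appendix

We keep the notation of the proof of Theorem 3.1 and put $\varepsilon_Q=\|(I-P)Q\|_{1/2}$. We show that whenever $\gamma>0$,
$$0\le\Lambda-\lambda\le\frac{1-q}{\gamma}\,\Lambda\,\varepsilon_Q^2.\tag{A.1}$$
The factor $(1-q)/\gamma$ tends to $1$ as $n\to\infty$. The same change of variables as before extends (A.1) to every real $\tau$.

*Proof.* Let $w=y+u$. Since $Bw=-Bz$, (3.6) gives
$$\langle Bw,w\rangle=-\langle z,Bw\rangle=\langle z,Bz\rangle\ge0.$$
By (2.3) this says that
$$\lambda\langle Tw,w\rangle-(\lambda/\Lambda)\|w\|^2\le\lambda\,a\big((I-P)Tw\big).$$
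Put $\alpha=\|u\|>0$ and $\beta^2=\lambda\langle Ty,y\rangle$, so that $\|y\|^2\le q\beta^2$. The left side is at least $(1-\lambda/\Lambda)\alpha^2+(1-q)\beta^2$. Since $\lambda a(Tu)=\alpha^2$ and $\lambda a(Ty)=\beta^2$, the triangle and Cauchy-Schwarz inequalities bound the right side by
$$(\varepsilon_Q\alpha+\varepsilon\beta)^2\le(\gamma+\varepsilon^2)\Big(\frac{\varepsilon_Q^2\alpha^2}{\gamma}+\beta^2\Big).$$
As $\gamma+\varepsilon^2=1-q$, the terms in $\beta$ cancel, and (A.1) follows. ∎
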